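\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Gaussian Rank and the Interference of Two Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exponential lower bounds on fermionic Gaussian rank were obtained in 2026 for tensor powers, and for states whose non-Gaussianity per mode exceeds a fixed threshold. We prove a bound that holds for every pure state of definite parity, has no threshold, and does not involve the number of modes. If two copies of a state pass through a beam splitter, then their return amplitude, geometrically averaged over the angle, is at least the reciprocal of the border Gaussian rank. This inequality is sharp for every value of the rank, and it has a robust form. We deduce that any positive density of convolution entropy forces exponential rank. We also show that a random circuit on $m$ modes with $\ell$ copies of a fixed non-Gaussian gate produces a state of exact and approximate Gaussian rank $e^{\Theta(\min\{\ell,m\})}$.
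\end{abstract}

\maketitle

\section{Introduction}

Fermionic Gaussian states can be handled efficiently on a classical computer, and so can short linear combinations of them. This underlies algorithms for impurity models \cite{BG} and for circuits with few non-Gaussian gates \cite{DK, ROK}.

The \emph{Gaussian rank} of a state $\psi$ is the least number of Gaussian states whose span contains $\psi$. No orthogonality is required, and the coefficients may be arbitrarily large. The \emph{border Gaussian rank} $\chi(\psi)$ is the least $r$ such that $\psi$ is a limit of vectors of Gaussian rank at most $r$. Gaussian states are the pure spinors, so $\chi$ records which secant variety of the spinor variety contains $\psi$. Every lower bound on $\chi$ is also a lower bound on Gaussian rank.

Lower bounds were first sought for tensor powers of a magic state \cite{CS}. Reardon-Smith \cite{RS} recently proved an exponential bound for these powers, and Wei, Wu, Liu and Liu \cite{WWLL} proved one for the powers of every non-Gaussian pure state. Both papers use a flattening built from Majorana monomials, whose rank can be analyzed for a product state.

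Less is known without a product structure. The covariance matrix is of little help, since it can vanish for a sum of two Gaussian states. Matsuda, Hoshino, Oshikawa and Ashida \cite[Thm.~7]{MHOA} gave a bound for general states in terms of a magic R\'enyi entropy. It certifies exponential rank when that entropy per mode exceeds a fixed positive threshold. For ordinary tensor rank there is no such threshold: the rank is at least the reciprocal of the purity of any subsystem, and purity can be measured on two copies. It is natural to ask whether Gaussian rank obeys an inequality of the same strength. A related question is whether the simulators above need exponentially many terms on \emph{typical} circuits, including those with far fewer non-Gaussian gates than modes. To our knowledge, both questions were open.

We answer both affirmatively. The role of purity is played by the amplitude $f_\psi$ with which $\psi\otimes\psi$ returns to itself after a beam splitter. We prove that
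\[
\log\chi(\psi)\ \ge\ -\int \log f_\psi \, d\omega
\]
for explicit probability measures $\omega$ on the beam splitter parameter. Beam splitters and their generator are established tools for detecting non-Gaussianity \cite{Bravyi, LB, CSG, Tarabunga, YR}; the new point is that they control the rank with no loss depending on the number of modes. We use the flattening of \cite{RS, WWLL}, and estimate all of its ranks at once through an extremal problem for holomorphic functions. We do not improve the exponents that those papers obtain for tensor powers.

The paper is arranged as follows. Section~\ref{sec:notation} introduces the flattening and the beam splitter. Section~\ref{sec:main} proves the inequality and its robust form (Theorem~\ref{thm:main}), shows that the inequality is sharp, and derives a two-copy test for low rank. Section~\ref{sec:balanced} gives a bound in terms of convolution entropy, with no threshold (Theorem~\ref{thm:entropy}). Section~\ref{sec:circuits} treats random circuits (Theorem~\ref{thm:circuits}).

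\section{Notation and preliminaries}\label{sec:notation}

Let $n=2m$. Let $\gamma_1,\dots,\gamma_n$ be Hermitian operators on a Hilbert space $S$ of dimension $2^m$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}$, and let $V$ be their complex span. For $I=\{i_1<\dots<i_k\}\subset[n]$, put
\[
\gamma_I=\mathrm{i}^{\,k(k-1)/2}\,\gamma_{i_1}\cdots\gamma_{i_k}.
\]
These operators are Hermitian and unitary. They form an orthogonal basis of $\operatorname{End}(S)$ for the Hilbert--Schmidt norm, which we denote by $\|\cdot\|$. An operator is \emph{even} if it involves only sets $I$ of even size.

A \emph{state} will be a unit eigenvector of the parity operator $\gamma_{[n]}$. We write $\langle X\rangle_\psi=\langle\psi|X|\psi\rangle$, so that $\langle\gamma_I\rangle_\psi=0$ when $|I|$ is odd. A nonzero vector is \emph{Gaussian} if it is annihilated by an $m$-dimensional subspace of $V$. Such vectors have definite parity. The group $\Spin(n)$ of even Gaussian unitaries acts by conjugation on $V$ through $\operatorname{SO}(n)$, and on the span of the $\gamma_I$ with $|I|=j$ through the $j$-th exterior power. Logarithms are natural.

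For $k\ge0$, set
\[
F_k(\psi)=\operatorname{span}\{\gamma_I\psi : |I|\le k\}.
\]
This space contains every product of at most $k$ elements of $V$ applied to $\psi$. The next lemma is the flattening bound of \cite{RS, WWLL} in cumulative form. It is an instance of the method of Young flattenings \cite{LO}.

\begin{lemma}\label{lem:flat}
For every state $\psi$ and every $0<t<1$,
\[
\sum_{k\ge0}t^k\dim F_k(\psi)\ \le\ \chi(\psi)\,\frac{(1+t)^m}{1-t}.
\]
\end{lemma}

\begin{proof}
Let $g$ be Gaussian. Choose a basis of $V$ whose last $m$ elements annihilate $g$. Ordered products of at most $k$ distinct basis elements span $F_k(g)$ when applied to $g$, and those involving one of the last $m$ elements give zero. Hence $\dim F_k(g)\le\sum_{i\le k}\binom mi$.

Now $\dim F_k(\psi)$ is the rank of a matrix that depends linearly on $\psi$. Matrix rank is subadditive and lower semicontinuous, so $\dim F_k(\psi)\le\chi(\psi)\sum_{i\le k}\binom mi$. Multiply by $t^k$ and sum.
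\end{proof}

\subsection{The beam splitter}

On $S\otimes S$, the operators $a_i=\gamma_i\otimes1$ and $b_i=\gamma_{[n]}\otimes\gamma_i$ form a system of $2n$ Majorana operators. The \emph{beam splitter} of angle $\theta$ is the unitary
\[
R_\theta=\prod_{i=1}^n\Bigl(\cos\frac\theta2+\sin\frac\theta2\;a_ib_i\Bigr).
\]
It satisfies $R_\theta^*a_iR_\theta=\cos\theta\,a_i+\sin\theta\,b_i$. We use the parameters
\[
y=\tan\frac\theta2,\qquad z=\sin\theta=\frac{2y}{1+y^2}.
\]
For states $\psi,\phi$ of the same parity and $|\theta|<\pi/2$, define
\[
f_{\psi,\phi}(z)=\langle\psi\otimes\phi|R_\theta|\psi\otimes\phi\rangle,\qquad f_\phi=f_{\phi,\phi}.
\]

The two expansions below are related by an identity of MacWilliams type; compare the quantum weight enumerators of \cite{SL}.

\begin{lemma}\label{lem:f}
For every real $y$,
\begin{equation}\label{eq:first}
\langle\psi\otimes\phi|R_\theta|\psi\otimes\phi\rangle=(1+y^2)^{-m}\sum_{I}y^{|I|}\langle\gamma_I\rangle_\psi\langle\gamma_I\rangle_\phi .
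\end{equation}
For $|z|<1$,
\begin{equation}\label{eq:second}
f_{\psi,\phi}(z)=\sum_{j=0}^m\pi_j(1+z)^{m-j}(1-z)^j,
\qquad \pi_j=2^{-m}\sum_{|I|=2j}|\langle\phi|\gamma_I|\psi\rangle|^2 .
\end{equation}
Moreover, $0<f_{\psi,\phi}\le\sqrt{f_\psi f_\phi}\le\sqrt{f_\phi}\le1$ on $(-1,1)$.
\end{lemma}

\begin{proof}
Expanding the product gives $R_\theta=(1+y^2)^{-m}\sum_Iy^{|I|}\prod_{i\in I}a_ib_i$. For even $|I|$ the last product is $\gamma_I\otimes\gamma_I$, and for odd $|I|$ its expectation vanishes by parity. This proves \eqref{eq:first}.

For $w\in\mathbb C$, define a linear map $T(w)$ on even operators by
\begin{equation}\label{eq:T}
T(w)\gamma_I=(1+w)^{m-j}(1-w)^j\gamma_I\qquad(|I|=2j).
\end{equation}
If $|I|$ is even, conjugation by $\gamma_i$ negates $\gamma_I$ when $i\in I$ and fixes it otherwise. Since $(1\pm y)^2=(1+y^2)(1\pm z)$, every even operator $A$ satisfies
\[
T(z)A=(1+y^2)^{-m}\sum_{K\subset[n]}y^{|K|}\gamma_KA\gamma_K.
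\]
Take $A=|\psi\rangle\langle\phi|$, which is even. By the last display, $\tr(A^*\,T(z)A)$ is the right side of \eqref{eq:first}. By \eqref{eq:T}, it is the sum in \eqref{eq:second}.

The $\pi_j$ are nonnegative with sum $\|A\|^2=1$, so $f_{\psi,\phi}>0$. Only even $|I|$ contribute to \eqref{eq:first}, so Cauchy--Schwarz gives $f_{\psi,\phi}^2\le f_\psi f_\phi$. Finally, $f_\psi,f_\phi\le1$ because $R_\theta$ is unitary.
\end{proof}

We write $A_j(\phi)=\sum_{|I|=j}\langle\gamma_I\rangle_\phi^2$. These numbers are invariant under $\Spin(n)$. By \eqref{eq:first} and unitarity,
\begin{equation}\label{eq:universal}
\sum_jA_j(\phi)\,y^j\le(1+y^2)^m\qquad\text{for all real }y.
\end{equation}

\section{Bounding the rank with a holomorphic multiplier}\label{sec:main}

Fix $0<t<1$. Let $\omega_t$ be the probability measure on $(-1,1)$ defined by
\[
\int G\,d\omega_t=\int_{-\pi}^{\pi}G\Bigl(\frac{2\sqrt t}{1+t}\cos\alpha\Bigr)\,\frac{1-t}{|1-\sqrt t\,e^{\mathrm i\alpha}|^2}\,\frac{d\alpha}{2\pi},
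\]
and put
\[
\cN_t(\phi)=-\int\log f_\phi\,d\omega_t .
\]
By Lemma~\ref{lem:f}, this quantity is finite and nonnegative. It is invariant under $\Spin(n)$ and additive on tensor products.

\begin{theorem}\label{thm:main}
Let $\psi$ and $\phi$ be states of the same parity, and let $0<t<1$. Then
\begin{equation}\label{eq:main}
\chi(\psi)\ \ge\ |\langle\phi|\psi\rangle|^2\,\exp\Bigl(-\int\log f_{\psi,\phi}\,d\omega_t\Bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:two}
\chi(\phi)\ge e^{\cN_t(\phi)}
\qquad\text{and}\qquad
\chi(\psi)\ge|\langle\phi|\psi\rangle|^2\,e^{\cN_t(\phi)/2}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Summary of proof:} We construct an operator-valued polynomial whose $k$-th coefficient has image in $F_k(\psi)$. Multiplication by a scalar holomorphic function preserves this property. Comparing traces with norms then gives one lower bound on $\chi(\psi)$ for each multiplier. We choose the multiplier as in Szeg\H{o}'s extremal problem \cite{Szego}.

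Put $A=|\psi\rangle\langle\phi|$ and $f=f_{\psi,\phi}$. With $T$ as in \eqref{eq:T}, let
\[
Q(w)=T(w)A=\sum_{k=0}^mQ_kw^k .
\]
We need three properties of $Q$.

First, the image of $Q_k$ lies in $F_k(\psi)$. To see this, consider the map $L(X)=\sum_i\gamma_iX\gamma_i$. It multiplies $\gamma_I$ by $2m-4j$ when $|I|=2j$. The coefficient of $w^k$ in $(1+w)^{m-j}(1-w)^j$ is the Krawtchouk polynomial
\[
\sum_{i=0}^k(-1)^i\binom ji\binom{m-j}{k-i},
\]
which has degree at most $k$ in $j$. Thus $Q_k$ is a linear combination of $A,L(A),\dots,L^k(A)$. Each of these has image in $F_k(\psi)$.

Second, $\gamma_I$ is traceless for $I\ne\emptyset$, so
\begin{equation}\label{eq:trace}
\tr Q(w)=(1+w)^m\langle\phi|\psi\rangle .
\end{equation}

Third, suppose that $|w|^2=t$, and put $z(w)=2\operatorname{Re}w/(1+t)$. Then $|1\pm w|^2=(1+t)(1\pm z(w))$. Hence \eqref{eq:second} and \eqref{eq:T} give
\begin{equation}\label{eq:norm}
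\|Q(w)\|^2=\sum_j\pi_j\,|1+w|^{2(m-j)}|1-w|^{2j}=(1+t)^m f(z(w)).
\end{equation}

Now let $u$ be a scalar function holomorphic near the closed disc $|w|\le\sqrt t$, and expand $uQ=\sum_{k\ge0}B_kw^k$. The spaces $F_k(\psi)$ increase with $k$, so $B_k$ has image in $F_k(\psi)$. Therefore
\[
|\tr B_k|^2\le\dim F_k(\psi)\,\|B_k\|^2.
\]
The point $w=t$ lies inside the disc. Evaluating there and applying Cauchy--Schwarz, we obtain
\[
|u(t)\tr Q(t)|^2=\Bigl|\sum_kt^k\tr B_k\Bigr|^2
\le\Bigl(\sum_kt^k\dim F_k(\psi)\Bigr)\Bigl(\sum_kt^k\|B_k\|^2\Bigr).
\]
Lemma~\ref{lem:flat} bounds the first factor. By Parseval's identity, the second is the mean of $\|uQ\|^2$ on the circle $|w|=\sqrt t$. After we substitute \eqref{eq:trace} and \eqref{eq:norm}, all powers of $(1+t)^m$ cancel, leaving
\begin{equation}\label{eq:multiplier}
(1-t)\,|u(t)|^2\,|\langle\phi|\psi\rangle|^2
\le\chi(\psi)\int_{-\pi}^{\pi}|u(w)|^2f(z(w))\,\frac{d\alpha}{2\pi},
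\qquad w=\sqrt t\,e^{\mathrm i\alpha}.
\end{equation}

It remains to choose $u$. Since $f$ is a polynomial that is positive on $(-1,1)$, the function $\log f(z(w))$ is real analytic on the circle. Its Fourier coefficients decay geometrically. Hence it is the real part, on the circle, of a function $h$ holomorphic near the closed disc. Poisson's formula gives
\[
\operatorname{Re}h(t)=\int\log f\,d\omega_t .
\]
Take $u(w)=e^{-h(w)/2}/(1-w)$. The integral in \eqref{eq:multiplier} becomes the mean of $|1-w|^{-2}$, which is $1/(1-t)$. Also $|u(t)|^2=e^{-\operatorname{Re}h(t)}/(1-t)^2$. Thus \eqref{eq:multiplier} becomes \eqref{eq:main}.

The first inequality in \eqref{eq:two} is the case $\psi=\phi$. The second follows from $f_{\psi,\phi}\le\sqrt{f_\phi}$.
\end{proof}

The second inequality in \eqref{eq:two} holds for every unit vector $\psi$, with or without definite parity. Indeed, if the overlap is nonzero, we may project $\psi$ onto the parity sector of $\phi$ and normalize. This does not increase $\chi(\psi)$ or decrease the overlap.

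\begin{example}\label{ex:qubits}
Group the modes in pairs, and encode a qubit in each pair as $|00\rangle,|11\rangle$. Let $\phi$ encode a state of $q=m/2$ qubits. Then $\langle\gamma_I\rangle_\phi=0$ unless $I$ meets each block of four Majorana operators in a set of even size. Within a block, the monomials of degrees $0$ and $4$ act on the qubit as $\pm1$. The six quadratic monomials act, up to sign, as the three Pauli matrices, each occurring twice.

In \eqref{eq:first}, the identity on a qubit therefore has weight $(1+y^4)/(1+y^2)^2=1-z^2/2$, and each Pauli matrix has weight $z^2/2$. These are the weights of $(1-z^2)\,\mathrm{Id}+z^2\,\mathrm{SWAP}$. Writing $\rho_J$ for the reduced state on a set $J$ of qubits, we get
\begin{equation}\label{eq:purity}
f_\phi(z)=\sum_{J\subset[q]}z^{2|J|}(1-z^2)^{q-|J|}\,\tr\rho_J^2 .
\end{equation}
So $f_\phi$ is the mean purity of a random subsystem. In this case Theorem~\ref{thm:main} is an averaged form of the purity bound for tensor rank, valid even when arbitrary Gaussian states are allowed as summands.
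\end{example}

\begin{example}\label{ex:sharp}
Fix $r$, and divide $q=rb$ qubits into $r$ groups of size $b$. Let $x_a$ be the indicator string of the $a$-th group, and let $\phi$ encode $r^{-1/2}\sum_a|x_a\rangle$. Occupation number states are Gaussian, so $\chi(\phi)\le r$.

Every purity in \eqref{eq:purity} lies in $[1/r,1]$. It equals $1/r$ if both $J$ and its complement meet every group. For $0<|z|<1$, this event has probability tending to one as $b\to\infty$. By dominated convergence, $e^{\cN_t(\phi)}\to r$. Thus the bound $\chi\ge e^{\cN_t}$ is sharp for every $r$ and every $t$.
\end{example}

From now on we take $\sqrt t=\sqrt2-1$, and write $\omega$ and $\cN$ for $\omega_t$ and $\cN_t$. The support of $\omega$ is $[-1/\sqrt2,1/\sqrt2]$, which corresponds to $|y|\le\sqrt2-1$. Since $\log f_\phi\le0$, Jensen's inequality gives, for every set $W$ with $\omega(W)>0$,
\begin{equation}\label{eq:window}
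\cN(\phi)\ge-\omega(W)\log\bar f_\phi(W),
\qquad\text{where}\quad
\bar f_\phi(W)=\frac1{\omega(W)}\int_Wf_\phi\,d\omega .
\end{equation}

One consequence is that states of polynomial Gaussian rank cannot be pseudorandom. This may be compared with the result of \cite{GIKL} for states of large stabilizer fidelity.

\begin{corollary}\label{cor:test}
There are an absolute constant $c>0$ and a two-copy test using $O(m)$ fermionic gates with the following properties.
\begin{enumerate}
\item If $|\langle\phi|\psi\rangle|^2\ge F>0$ for some state $\psi$ with $\chi(\psi)\le r$, the test accepts $\phi$ with probability at least $\frac12+\frac12(F/r)^4$.
\item The test accepts a Haar-random even state with probability at most $\frac12+2e^{-cm}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $z_1>0$ so that $W=\{z_1\le|z|\le1/\sqrt2\}$ has $\omega(W)=1/2$. Draw $z$ from $\omega$ conditioned on $W$, and run the Hadamard test for $R_{\arcsin z}$ on $\phi\otimes\phi$. The acceptance probability is $(1+\bar f_\phi(W))/2$. In case (1) we have $\cN(\phi)\le2\log(r/F)$ by \eqref{eq:two}, so \eqref{eq:window} gives $\bar f_\phi(W)\ge(F/r)^4$.

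For a Haar-random even state, $\EE\langle\gamma_I\rangle_\phi^2=(2^{m-1}+1)^{-1}$ whenever $|I|$ is even and $I\ne\emptyset,[n]$. By \eqref{eq:first},
\[
\EE f_\phi(z)\le2(1+y^2)^{-m}+2\Bigl(\frac{1+|z|}2\Bigr)^m,
\]
and this is at most $4e^{-cm}$ on $W$.
\end{proof}

\section{The balanced beam splitter and convolution entropy}\label{sec:balanced}

The \emph{self-convolution} $\sigma_\phi$ of $\phi$ is the reduced state of $R_{\pi/4}(\phi\otimes\phi)$ on the first factor \cite{LB, CSG}. Its R\'enyi entropy
\[
S_2(\sigma_\phi)=-\log\tr\sigma_\phi^2
\]
is a measure of non-Gaussianity that involves a single angle. To apply Theorem~\ref{thm:main} to it, we show that $f_\phi$ cannot be small at one angle without being small nearby.

\begin{lemma}\label{lem:spread}
Let $s_0$ be real and put $\Delta=-\log f_\phi(\tanh s_0)$. Then $\log f_\phi(\tanh s)\le-\Delta/4$ whenever $|s-s_0|\le\sqrt{\Delta/(2m)}$.
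\end{lemma}

\begin{proof}
Put $G(s)=\log f_\phi(\tanh s)$. By \eqref{eq:second},
\[
G(s)+m\log\cosh s=\log\sum_j\pi_je^{(m-2j)s},
\]
which is convex in $s$. Since $(\log\cosh)''\le1$, the function $G(s)+ms^2/2$ is also convex. Apply convexity at the midpoint $s$ of $s_0$ and $2s-s_0$, and use $G(2s-s_0)\le0$. This gives
\[
G(s)\le-\frac\Delta2+\frac m2(s-s_0)^2 . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:entropy}
Let $\phi$ be a state on $m$ modes with $S_2(\sigma_\phi)\ge\varepsilon m$, where $\varepsilon>0$ is arbitrary. Then
\[
\chi(\phi)\ge\exp\bigl(\varepsilon^{5/4}m/85\bigr),
\]
and every unit vector $\psi$ satisfies $\chi(\psi)\ge|\langle\phi|\psi\rangle|^2\exp\bigl(\varepsilon^{5/4}m/170\bigr)$.
\end{theorem}

\begin{proof}
Let $z_0=1/\sqrt2=\tanh s_0$ and $\Delta=-\log f_\phi(z_0)$. We have
\[
\tr\sigma_\phi^2\ge\langle\phi|\sigma_\phi|\phi\rangle^2\ge f_\phi(z_0)^4,
\]
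so $\Delta\ge\varepsilon m/4$. The term $I=\emptyset$ of \eqref{eq:first} shows that $\Delta\le m\log(4-2\sqrt2)<0.16\,m$. Hence $\beta=\sqrt{\Delta/(2m)}$ satisfies $\beta<0.29<s_0$.

The derivative of $\tanh$ is at least $1/2$ on $[0,s_0]$. So Lemma~\ref{lem:spread} gives $\log f_\phi\le-\Delta/4$ on the interval $[z_0-\beta/2,\,z_0]$. This interval contains $z_0\cos\alpha$ whenever $|\alpha|\le\sqrt\beta$. For these $\alpha$ we have $\cos\alpha\ge\sqrt t$, so the Poisson kernel in the definition of $\omega$ is at least $1$. The interval therefore has measure at least $\sqrt\beta/\pi$, and
\[
\cN(\phi)\ge\frac{\Delta\sqrt\beta}{4\pi}=\frac{\Delta^{5/4}}{4\pi(2m)^{1/4}}\ge\frac{\varepsilon^{5/4}m}{85}.
\]
Both claims now follow from \eqref{eq:two}.
\end{proof}

\section{Random circuits with few non-Gaussian gates}\label{sec:circuits}

Fix an even integer $d$ and an even unitary $U$ in the algebra generated by $\gamma_1,\dots,\gamma_d$. Assume that $U$ is not Gaussian, that is, $UVU^*\ne V$. An example is $U=\exp(\frac{\mathrm i\pi}4\gamma_1\gamma_2\gamma_3\gamma_4)$. Starting from any state $\phi_0$, set
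\[
\phi_\ell=UG_\ell\cdots UG_2\,UG_1\,\phi_0,
\]
where the $G_i$ are independent and Haar distributed in $\Spin(n)$.

Suppose that $\phi_0$ is Gaussian. The gate $U$ is a combination of at most $2^d$ monomials, and each monomial preserves Gaussian states. Also, $S$ has a basis of Gaussian states. So the Gaussian rank of $\phi_\ell$ is at most $\min\{2^{d\ell},2^m\}$. We will show that this is correct up to the base of the exponential. It matters here that Theorem~\ref{thm:main} has no error term in $m$, because $\ell$ may be much smaller than $m$.

As for random qubit circuits \cite{HL}, second moments are governed by a Markov chain on weights. For $K\subset[d]$, write
\[
U\gamma_KU^*=\sum_{K'\subset[d]}c_{KK'}\gamma_{K'} .
\]
The matrix $(c_{KK'})$ is real orthogonal, so $(c_{KK'}^2)$ is doubly stochastic. Define a chain $X_0,X_1,\dots$ on $\{0,\dots,n\}$ as follows. From the position $j$, choose a uniformly random $j$-element set $I\subset[n]$ and let $K=I\cap[d]$. Then choose $K'$ with probability $c_{KK'}^2$, and move to $j-|K|+|K'|$. Each step has size at most $d$.

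\begin{lemma}\label{lem:chain}
If $n>d$ and $0<y<1$, then
\[
\EE f_{\phi_\ell}(z)=(1+y^2)^{-m}\sum_jA_j(\phi_0)\,\EE\bigl[y^{X_\ell}\mid X_0=j\bigr].
\]
\end{lemma}

\begin{proof}
Fix a state $\phi$. Let $G$ be Haar distributed, and put $x_I=\langle\gamma_I\rangle_{G\phi}$. Haar measure is invariant under signed permutations of the $\gamma_i$ of determinant one. Averaging over sign changes shows that $\EE x_Ix_{I'}=0$ unless $I'$ is $I$ or its complement. Averaging over permutations shows that $\EE x_I^2=A_j(\phi)/\binom nj$ for $|I|=j$.

The gate $U$ commutes with $\gamma_i$ for $i>d$. Hence, for $J\subset[n]\setminus[d]$ and $K'\subset[d]$,
\[
\langle\gamma_{K'\cup J}\rangle_{UG\phi}=\sum_{K\subset[d]}\pm\,c_{KK'}\,x_{K\cup J}.
\]
No two of the sets $K\cup J$ in this sum are complementary, because $n>d$. The expected square is therefore $\sum_Kc_{KK'}^2\,\EE x_{K\cup J}^2$. Summing over sets of a given size, we find
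\[
\EE A_{j'}(UG\phi)=\sum_jA_j(\phi)\Pr[X_1=j'\mid X_0=j].
\]
Iterate this identity and apply \eqref{eq:first}.
\end{proof}

\begin{theorem}\label{thm:circuits}
There are constants $c>0$ and $m_0$, depending only on $U$, with the following property. Let $m\ge m_0$ and $\ell\ge1$, and put $\lambda=\min\{\ell,m\}$. For any initial state $\phi_0$, with probability at least $1-3e^{-c\lambda}$, every unit vector $\psi$ satisfies
\[
\chi(\psi)\ge|\langle\phi_\ell|\psi\rangle|^2\,e^{c\lambda}.
\]
\end{theorem}

\begin{proof}
\textbf{Summary of proof:} In the relevant range of weights, each step of the chain shrinks the expectation of $y^X$ by a fixed factor. The other weights contribute little, by \eqref{eq:universal}. So $f_{\phi_\ell}$ is exponentially small on an interval, and Theorem~\ref{thm:main} applies.

Let $y\in[1/4,1/3]$. The corresponding interval $W$ of values of $z$ has $\omega(W)>0$. Comparing sampling with and without replacement gives, uniformly in $j$ and $y$,
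\[
\EE\bigl[y^{X_1-X_0}\mid X_0=j\bigr]=\Gamma(j/n,y)+O_d(1/n),
\]
where
\[
\Gamma(x,y)=\sum_{K,K'}x^{|K|}(1-x)^{d-|K|}\,c_{KK'}^2\,y^{|K'|-|K|}.
\]
Put $x_y=y^2/(1+y^2)$. Since $(c_{KK'}^2)$ is doubly stochastic and $\sum_Ky^{2|K|}=(1+y^2)^d$,
\begin{align*}
\Gamma(x_y,y)&=(1+y^2)^{-d}\sum_{K,K'}c_{KK'}^2\,y^{|K|+|K'|}\\
&=1-\tfrac12(1+y^2)^{-d}\sum_{K,K'}c_{KK'}^2\bigl(y^{|K|}-y^{|K'|}\bigr)^2 .
\end{align*}
As $U$ is not Gaussian, some $c_{KK'}$ with $|K|=1\ne|K'|$ is nonzero. Thus $\Gamma(x_y,y)<1$. By compactness, there are $\eta,\delta\in(0,1)$ such that, for all large $n$ and all $y\in[1/4,1/3]$,
\begin{equation}\label{eq:contract}
\EE\bigl[y^{X_1-X_0}\mid X_0=j\bigr]\le e^{-\eta}
\qquad\text{whenever }|j/n-x_y|\le2\delta .
\end{equation}

Set $c_1=\min\{\delta/d,\ \delta^2/(\eta+d\log4)\}$, and suppose first that $\ell\le c_1n$. A chain starting at $j$ with $|j/n-x_y|\le\delta$ stays in the range of \eqref{eq:contract} for $\ell$ steps. For such $j$,
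\[
\EE\bigl[y^{X_\ell}\mid X_0=j\bigr]\le e^{-\eta\ell}y^j .
\]
For every other $j$ we use $y^{X_\ell}\le4^{d\ell}y^j$.

To estimate the contribution of those $j$, give $j$ the mass $\nu(j)=A_j(\phi_0)y^j/(1+y^2)^m$. By \eqref{eq:universal}, for all real $s$,
\[
\sum_j\nu(j)e^{sj/2}\le(1-x_y+x_ye^s)^m .
\]
The right side is the moment generating function of a binomial variable with parameters $m$ and $x_y$. Hence $\nu$ has total mass at most one, and the Chernoff--Hoeffding argument gives $\nu\{j:|j/n-x_y|>\delta\}\le2e^{-\delta^2n}$. Lemma~\ref{lem:chain} now yields
\[
\EE f_{\phi_\ell}(z)\le e^{-\eta\ell}+2\cdot4^{d\ell}e^{-\delta^2n}\le3e^{-\eta\ell}
\qquad(z\in W).
\]

This estimate holds for every initial state. For general $\ell$, put $\ell'=\min\{\ell,\lfloor c_1n\rfloor\}$, and apply it to the last $\ell'$ layers after conditioning on the earlier ones. We obtain $\EE\bar f_{\phi_\ell}(W)\le3e^{-\eta\ell'}$. By Markov's inequality, $\bar f_{\phi_\ell}(W)\le e^{-\eta\ell'/2}$ with probability at least $1-3e^{-\eta\ell'/2}$. On this event, \eqref{eq:window} gives
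\[
\cN(\phi_\ell)\ge\omega(W)\,\eta\,\ell'/2 .
\]
For large $m$ we have $\ell'\ge c_1\lambda$. The theorem follows from \eqref{eq:two}, with $c=\omega(W)\eta c_1/4$.
\end{proof}

Thus, for a Gaussian input and $\min\{\ell,m\}\to\infty$, the number of Gaussian states needed to reproduce the output with any fixed positive fidelity is $e^{\Theta(\min\{\ell,m\})}$ with probability tending to one. We have not determined the base of this exponential.

\begin{remark}
The averaging over angles in Theorem~\ref{thm:main} comes from Poisson's formula. At a single angle we obtain only Theorem~\ref{thm:entropy}, whose bound depends on the number of modes. By \eqref{eq:purity}, an encoded qubit state of tensor rank $r$ satisfies $f_\phi(z)\ge1/r$ for every $z$. We do not know whether $f_\phi(z)\ge1/\chi(\phi)$ holds for every state and every $z$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bravyi}
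S. Bravyi, \emph{Lagrangian representation for fermionic linear optics}, Quantum Inf. Comput. \textbf{5} (2005), 216--238.

\bibitem{BG}
S. Bravyi and D. Gosset, \emph{Complexity of quantum impurity problems}, Comm. Math. Phys. \textbf{356} (2017), 451--500.

\bibitem{CSG}
L. Coffman, G. Smith, and X. Gao, \emph{Measuring non-Gaussian magic in fermions: convolution, entropy, and the violation of Wick's theorem and the matchgate identity}, arXiv:2501.06179.

\bibitem{CS}
J. Cudby and S. Strelchuk, \emph{Gaussian decomposition of magic states for matchgate computations}, arXiv:2307.12654.

\bibitem{DK}
B. Dias and R. K\"onig, \emph{Classical simulation of non-Gaussian fermionic circuits}, Quantum \textbf{8} (2024).

\bibitem{GIKL}
S. Grewal, V. Iyer, W. Kretschmer, and D. Liang, \emph{Low-stabilizer-complexity quantum states are not pseudorandom}, Proceedings of ITCS 2023.

\bibitem{HL}
A. W. Harrow and R. A. Low, \emph{Random quantum circuits are approximate 2-designs}, Comm. Math. Phys. \textbf{291} (2009), 257--302.

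\bibitem{LO}
J. M. Landsberg and G. Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

\bibitem{LB}
X. Lyu and K. Bu, \emph{Fermionic Gaussian testing and non-Gaussian measures via convolution}, arXiv:2409.08180.

\bibitem{MHOA}
R. Matsuda, M. Hoshino, M. Oshikawa, and Y. Ashida, \emph{Quantum computational resources and conformal field theory: unifying spins, bosons, and fermions}, arXiv:2607.05343.

\bibitem{RS}
O. Reardon-Smith, \emph{Exponential lower bounds on ranks in fermionic and bosonic linear optics}, arXiv:2610.03699.

\bibitem{ROK}
O. Reardon-Smith, M. Oszmaniec, and K. Korzekwa, \emph{Improved simulation of quantum circuits dominated by free fermionic operations}, Quantum \textbf{8} (2024).

\bibitem{SL}
P. Shor and R. Laflamme, \emph{Quantum analog of the MacWilliams identities for classical coding theory}, Phys. Rev. Lett. \textbf{78} (1997), 1600--1602.

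\bibitem{Szego}
G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tarabunga}
P. S. Tarabunga, \emph{Fermionic non-Gaussianity via Bell sampling: monotones and efficient quantum algorithms}, arXiv:2606.05066.

\bibitem{WWLL}
F. Wei, K.-W. Wu, Z. Liu, and Z.-W. Liu, \emph{Robust exponential lower bounds for fermionic and bosonic Gaussian ranks}, arXiv:2610.02172.

\bibitem{YR}
M. Yaghubi Rad, R. Puig, S. Hassanandani, L. Coffman, J. Eisert, C. Bravo-Prieto, and A. A. Mele, \emph{Testing quantum Gaussianity with constant sample complexity}, arXiv:2609.40270.

\end{thebibliography}

\end{document}
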